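# A short proof of the strong approximation for the empirical process of β-dependent sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dedecker, Merlevède and Rio (2013) approximated the empirical process of a stationary real sequence by a Kiefer process, assuming that dependence coefficients built from half lines are $O(n^{-1-\delta})$. We give a short proof of their theorem, with the smaller almost sure error $O(n^{(2+\delta)/(4+3\delta)}(\log n)^7)$. The proof rests on one Lindeberg estimate in which the dimension enters only through its logarithm. It needs no chaining and no maximal, moment or exponential inequality for dependent sums. The result for intermittent maps follows from the same estimate.

*MSC:* 60F17, 60G10, 37E05. *Keywords:* empirical process, Kiefer process, weak dependence, Lindeberg method.

## 1. Introduction

Consider a strictly stationary real sequence $(X_i)_{i\in\mathbb Z}$ with marginal distribution function $F$, and its empirical process
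$$
R_X(s,t)=\sum_{1\le k\le t}\big(\mathbf 1_{X_k\le s}-F(s)\big),\qquad s\in\mathbb R,\ t\ge0 .
$$
The problem is to construct a centered Gaussian process $K_X$, called a Kiefer process, which stays almost surely close to $R_X$ and has covariance
$$
\Gamma_X(s,s',t,t')=\min(t,t')\,\Lambda_X(s,s'),\qquad
\Lambda_X(s,s')=\sum_{j\in\mathbb Z}\operatorname{Cov}(\mathbf 1_{X_0\le s},\mathbf 1_{X_j\le s'}).\tag{1.1}
$$
For independent variables this was first done by Kiefer (1972). Komlós, Major and Tusnády (1975) reduced the error up to time $n$ to $O(\log^2n)$.

Under strong mixing, an error $O(\sqrt n(\log n)^{-\lambda})$ was obtained by Berkes and Philipp (1977) for the mixing rate $n^{-8}$, and by Yoshihara (1979) for $n^{-a}$ with $a>3$. Berkes, Hörmann and Schauer (2009) treated sequences that are well approximated by $m$-dependent ones. For the coefficients $\beta_{2,X}$ of Section 2, Dedecker (2010) proved the empirical central limit theorem when $\beta_{2,X}(n)=O(n^{-1-\delta})$. Under the same condition, Dedecker, Merlevède and Rio (2013), cited below as [DMR], proved that
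$$
\sup_{s\in\mathbb R,\ t\in[0,1]}|R_X(s,[nt])-K_X(s,[nt])|=O(n^{1/2-\varepsilon})\ \text{ a.s.},\qquad \varepsilon=\frac{\delta^2}{22(\delta+2)^2}.\tag{1.2}
$$
We know of no other proof of (1.2). The closest later work is Dedecker, Merlevède and Rio (2014). It reaches the error $n^{1/(2+\delta)}$, up to logarithms, for $\delta\le1$, but under the stronger assumption of absolute regularity.

Here we reprove (1.2) under its original hypothesis, and obtain every $\varepsilon<\delta/(8+6\delta)$.

The simplification has the following source. The Gaussian approximation in [DMR] loses a power of the number of grid points, so the grid must be coarse. The oscillations between grid points then require a change of probability, chaining, a Rosenthal inequality, a maximal inequality and a Fuk–Nagaev inequality. Our estimate loses only logarithms. We can therefore take a grid so fine that monotonicity alone controls the oscillations of $R_X$.

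Two observations make this possible.

- After Gaussian smoothing, a function that is Lipschitz for the supremum norm has derivatives controlled by the supremum norm of one argument and the Euclidean norms of the others. We always put the conditional expectation in the argument measured by the supremum norm, which is the norm that the dependence coefficients control.
- The Hessian of the smoothed function has a Hilbert–Schmidt bound free of the dimension. It is paired with a matrix $M$ of centered conditional second moments, whose entries are uniformly small and have a logarithmically bounded absolute sum. The inequality $|M|_2^2\le|M|_1|M|_\infty$ then suffices.

The Lindeberg computation is also shorter, because in each step all Hessians are replaced by their value at one earlier time.

The framework is not new. From [DMR] we keep the dyadic blocks and dyadic coordinates, and the combination of the conditional Kantorovich–Rubinstein theorem with smoothing and the Lindeberg method; see also Merlevède and Rio (2012). Conditioning on the future in the case of maps is taken from [DMR] too. The ideas of treating time as a further dyadic coordinate and of paying only logarithms for the grid are due, to our knowledge, to Dedecker, Merlevède and Rio (2014). Derivative bounds in two norms appear in the appendix of [DMR] and in work on Yurinskii's coupling, such as Cattaneo, Masini and Underwood (2026). Our contribution is to obtain the logarithmic estimate from $\beta_{2,X}$ alone, by a short argument.

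Sections 2 and 3 state the results for sequences and for maps. Section 4 contains the proofs, and the Appendix contains two elementary lemmas. The proof of Theorem 2.1 quotes three general results, each stated where it is used: Kolmogorov's continuity criterion, the conditional Kantorovich–Rubinstein theorem and the transfer theorem.

## 2. Strong approximation for β-dependent sequences

As in [DMR], the probability space is assumed to carry independent uniform variables $(U_L)_{L\ge0}$ on $[0,1]$, independent of $(X_i)$. Let $P$ be the law of $X_0$ and $\mathcal F_i=\sigma(X_k:k\le i)$. We write $\mathbb E_i$ for conditional expectation given $\mathcal F_i$, computed from a regular conditional distribution. Put $f_s=\mathbf 1_{]-\infty,s]}$ and $f_s^{(0)}=f_s-F(s)$.

**Definition 2.1.** Let
$$
b_1(k)=\sup_{s}\big|\mathbb E_0f_s^{(0)}(X_k)\big|,\qquad
b_2(i,j)=\sup_{s,s'}\big|\mathbb E_0\big(f_s^{(0)}(X_i)f_{s'}^{(0)}(X_j)\big)-\mathbb E\big(f_s^{(0)}(X_i)f_{s'}^{(0)}(X_j)\big)\big|,
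$$
and
$$
\beta_{2,X}(k)=\max\Big\{\mathbb Eb_1(k),\ \sup_{i>j\ge k}\mathbb Eb_2(i,j)\Big\}.
$$

**Theorem 2.1.** *Suppose that $\beta_{2,X}(n)=O(n^{-1-\delta})$ with $\delta>0$, and set $\rho=(2+\delta)/(4+3\delta)$.*

1. *The series in (1.1) is absolutely convergent for all $s,s'$.*
2. *There is a centered Gaussian process $K_X$ with covariance $\Gamma_X$ such that*
$$
\sup_{s\in\mathbb R,\ t\in[0,1]}|R_X(s,[nt])-K_X(s,[nt])|=O\big(n^{\rho}(\log n)^7\big)\quad\text{a.s.}\tag{2.1}
$$
*On every strip $\mathbb R\times[0,t_0]$, its paths are uniformly continuous for the pseudometric $|F(s)-F(s')|+|t-t'|$.*

**Remark 2.1.** The function $F$ may have jumps. Since
$$
\frac12-\rho=\frac{\delta}{8+6\delta}>\frac{\delta}{6(\delta+2)}>\frac{\delta^2}{22(\delta+2)^2},
$$
(2.1) implies (1.2) for every $\delta>0$. Thus Theorem 2.1 contains Theorem 2.1 of [DMR]. Uniform continuity must be read on bounded time intervals there as well, because $K_X(s,\cdot)$ is a multiple of a Brownian motion. We do not claim that $\rho$ is optimal.

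## 3. Strong approximation for intermittent maps

Let $T:[0,1]\to[0,1]$ preserve an atomless probability $\nu$. Let $Q$ be its Perron–Frobenius kernel, so that $\nu(f\cdot g\circ T)=\nu(Q(f)\,g)$ for bounded measurable $f,g$. Let $(X_i)$ be the stationary Markov chain with kernel $Q$ and marginal $\nu$. Set
$$
R_T(s,t)=\sum_{1\le i\le t}f_s^{(0)}\circ T^i,\qquad
\Lambda_T(s,s')=\sum_{k\ge0}\nu\big(f_s^{(0)}\cdot f_{s'}^{(0)}\circ T^k\big)+\sum_{k>0}\nu\big(f_{s'}^{(0)}\cdot f_s^{(0)}\circ T^k\big).
$$
We enlarge $([0,1],\nu)$ so that it carries the independent variables $U_L$.

**Theorem 3.1.** *Suppose that the chain satisfies $\beta_{2,X}(n)=O(n^{-1-\delta})$ with $\delta>0$. Then the series defining $\Lambda_T$ converge absolutely, and there is a continuous centered Gaussian process $K_T$ with covariance $\min(t,t')\Lambda_T(s,s')$ such that*
$$
\sup_{s,t\in[0,1]}|R_T(s,[nt])-K_T(s,[nt])|=O\big(n^\rho(\log n)^7\big)\quad\text{a.s.}
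$$

**Remark 3.1.** Let $0<\gamma<1/2$. Take $T(x)=x(1+2^\gamma x^\gamma)$ on $[0,1/2]$ and $T(x)=2x-1$ on $]1/2,1]$, with its absolutely continuous invariant probability. By Theorem 3.1 of Dedecker and Prieur (2009), the hypothesis holds for every $\delta<(1-2\gamma)/\gamma$. The same bound holds for generalized Pomeau–Manneville maps of parameter $\gamma$, as recalled in Section 3 of [DMR]. For these maps the error is therefore $O(n^{1/2-\varepsilon})$ for all $\varepsilon<(1-2\gamma)/(6-4\gamma)$. The range in [DMR] is $\varepsilon<(1-2\gamma)^2/22$.

## 4. Proofs

The constants in $\ll$, $\asymp$ and deterministic $O(\cdot)$ terms depend only on $\delta$ and on $\sup_{k\ge1}k^{1+\delta}\beta_{2,X}(k)$. For a vector or a matrix, $|\cdot|_p$ is the $\ell^p$ norm of the entries and $\langle\cdot,\cdot\rangle$ is the entrywise scalar product. For a square matrix $A$ we put
$$
A[v,w]=\langle A,v\otimes w\rangle,\qquad \|A\|=\sup\{|A[v,w]|:\ |v|_2\le1,\ |w|_\infty\le1\}.
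$$
"Lipschitz" always means $1$-Lipschitz for $|\cdot|_\infty$.

### 4.1. Proof of Theorem 2.1

We first index half lines by their mass, interpolating across the atoms of $P$. Let $\phi_0=0$ and $\phi_1=1$. For $0<u<1$, let $x_u=\inf\{x:F(x)\ge u\}$ and
$$
\phi_u=(1-\lambda_u)\mathbf 1_{]-\infty,x_u[}+\lambda_u\mathbf 1_{]-\infty,x_u]},
$$
where $\lambda_u\in[0,1]$ is chosen so that $P(\phi_u)=u$. For $I=\,]u,v]\subset[0,1]$, of length $|I|$, put
$$
z_k(I)=(\phi_v-\phi_u)(X_k)-|I| .
$$
By Lemma A.1, $0\le\phi_v-\phi_u\le1$. So $z_k(I)$ is centered, bounded by $1$ and of variance at most $|I|$. The same lemma gives, uniformly over finite families $\mathcal D$ of such intervals,
$$
\mathbb E\max_{I\in\mathcal D}|\mathbb E_0z_j(I)|\ll(j+1)^{-1-\delta}\qquad(j\ge0),\tag{4.1}
$$
$$
\mathbb E\max_{I,I'\in\mathcal D}\big|\mathbb E_0\big(z_i(I)z_j(I')\big)-\mathbb E\big(z_i(I)z_j(I')\big)\big|\ll q^{-1-\delta}\qquad(i,j\ge q\ge1).\tag{4.2}
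$$

By (4.1) and stationarity, $|\mathbb Ez_0(I)z_j(I')|\ll(|j|+1)^{-1-\delta}$. Hence
$$
\Sigma(I,I')=\sum_{j\in\mathbb Z}\mathbb Ez_0(I)z_j(I')
$$
converges absolutely. It is a covariance, being the limit of the covariances of $\ell^{-1/2}\sum_{k=1}^\ell z_k$. Lemma A.1 gives $z_k(]0,F(s)])=f_s^{(0)}(X_k)$ a.s. This proves item 1, and shows that $\Lambda_X(s,s')=\Sigma(]0,F(s)],]0,F(s')])$. Moreover,
$$
\Sigma(I,I)\ll\sum_{j\ge1}\min(|I|,j^{-1-\delta})\ll|I|^{\delta/(1+\delta)}.\tag{4.3}
$$

#### 4.1.1. Constructing the Kiefer process

We use Kolmogorov's criterion in the following form (Revuz and Yor (1999), Chapter I, Theorem 2.1). Suppose that a centered Gaussian process $G$ on a compact rectangle satisfies $\mathbb E|G(p)-G(p')|^2\le C|p-p'|^\alpha$. Then it has a continuous version, whose Hölder constant of any order less than $\alpha/2$ is integrable.

By (4.3), this applies with $\alpha=\delta/(1+\delta)$ on each rectangle $[0,1]\times[0,t_0]$. It gives a continuous centered Gaussian process $K'$ on $[0,1]\times\mathbb R^+$ with covariance $\min(t,t')\Sigma(]0,u],]0,u'])$. Since $1-2\rho=\delta/(4+3\delta)<\alpha/2$,
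$$
\mathbb E\sup_{p\ne p'\in[0,1]^2}\frac{|K'(p)-K'(p')|}{|p-p'|^{1-2\rho}}\ll1 .\tag{4.4}
$$

For $L\ge1$, set
$$
n=2^L,\qquad m=2^{[\rho L]},\qquad N=n/m=2^r .
$$
Then $m\asymp n^\rho$, $N\ge\sqrt n$ and $1\le r\le L$. From now on, $\mathcal D$ is the family of dyadic intervals $](i-1)2^{-l},i2^{-l}]$ with $0\le l\le r$ and $1\le i\le2^l$.

For $1\le k\le n$ and $J\in\mathcal D$, put $e_k(J)=\mathbf 1_{k/n\in J}$. We regard $z_i$ and $e_k$ as vectors indexed by $\mathcal D$. Then $z_i\otimes e_k=(z_i(I)e_k(J))_{I,J}$ is a vector of $\mathbb R^d$, where $d=(2N-1)^2$. The block of times $]n,2n]$ is encoded by
$$
Y_L=\sum_{k=1}^nz_{n+k}\otimes e_k .
$$
Let $\pi_LK'\in\mathbb R^d$ be the vector of increments of $K'$ over the rectangles $I\times(n+nJ)$, for $I,J\in\mathcal D$. Its law $\mu_L$ is centered Gaussian with covariance $n|J\cap J'|\,\Sigma(I,I')$. The vectors $\pi_LK'$, $L\ge1$, are independent.

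For a bounded random vector $Y$, a law $\mu$ with a first moment and a $\sigma$-field $\mathcal M$, define
$$
W(Y,\mu\mid\mathcal M)=\sup_g\ \mathbb E\Big(g(Y)-\int g\,d\mu\Big).
$$
Here $g$ ranges over the $\mathcal M\otimes\mathcal B(\mathbb R^d)$-measurable random Lipschitz functions with $g(0)=0$. We use two general coupling results.

- **Conditional Kantorovich–Rubinstein theorem** (Rüschendorf (1985); Dedecker, Prieur and Raynaud de Fitte (2006), Theorems 1 and 2). Let $U$ be uniform and independent of $\mathcal M\vee\sigma(Y)$. There is an $\mathcal M\vee\sigma(Y,U)$-measurable vector $V$ of law $\mu$, independent of $\mathcal M$, with $\mathbb E|Y-V|_\infty=W(Y,\mu\mid\mathcal M)$.
- **Transfer theorem** (Kallenberg (2002), Theorem 6.10). Let $(V',K')$ take values in a product of Polish spaces. Let $V$ have the law of $V'$, and let $U$ be uniform and independent of $V$. There is a measurable function $K$ of $(V,U)$ such that $(V,K)$ has the law of $(V',K')$.

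Apply the first result to $Y_L$, $\mu_L$, $\mathcal F_n$ and $U_L$, and call the resulting vector $V_L$. Stationarity and Proposition 4.1 below give
$$
\mathbb E|Y_L-V_L|_\infty\ll L^3m.\tag{4.5}
$$
The vector $V_L$ is independent of $\mathcal F_n\vee\sigma(U_1,\dots,U_{L-1})$, and $V_1,\dots,V_{L-1}$ are measurable for this $\sigma$-field. Hence $(V_L)_{L\ge1}$ has the law of $(\pi_LK')_{L\ge1}$.

The transfer theorem, applied with $U_0$, now gives a continuous process $K$ distributed as $K'$, such that $\pi_LK=V_L$ a.s. for all $L$. We set
$$
K_X(s,t)=K(F(s),t).
$$
This process has the covariance and the continuity required in item 2.

#### 4.1.2. Bounding the approximation error

Fix $L$. For integers $0\le k\le n$, write
$$
\bar R(s,k)=R_X(s,n+k)-R_X(s,n),\qquad \bar K(u,k)=K(u,n+k)-K(u,n),\qquad B(u,k)=\sum_{i=1}^kz_{n+i}(]0,u]).
$$
Suppose that $Nu$ and $k/m$ are integers. Binary expansion splits $]0,u]\times\,]0,k/n]$ into at most $r^2$ rectangles $I\times J$ with $I,J\in\mathcal D$. Since $K(0,\cdot)=0$, at these grid points
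$$
|B(u,k)-\bar K(u,k)|\le L^2|Y_L-V_L|_\infty .\tag{4.6}
$$

For arbitrary $(s,k)$, let $k'=m[k/m]$, $u=\min([NF(s)],N-1)/N$ and $v=u+1/N$. Then $u\le F(s)\le v$, and $\phi_u\le f_s\le\phi_v$ by Lemma A.1. As $k-k'\le m$ and $k'/N\le m$,
$$
B(u,k')-2m\le\bar R(s,k)\le B(v,k')+2m.\tag{4.7}
$$
Let $\omega_L$ be the largest oscillation of $\bar K$ between two points at distance at most $1/N$ in the first variable and at most $m$ in the second. By (4.6) and (4.7),
$$
\sup_s\max_{k\le n}|\bar R(s,k)-\bar K(F(s),k)|\le\Delta_L:=L^2|Y_L-V_L|_\infty+2m+\omega_L .
$$
The process $K(u,n+nt)-K(u,n)$ has the law of $\sqrt n\,K'(u,t)$. So (4.4) and $N\ge\sqrt n$ give $\mathbb E\omega_L\ll\sqrt n\,N^{-(1-2\rho)}\le n^\rho$. With (4.5), we get
$$
\mathbb E\Delta_L\ll L^52^{\rho L}.
$$
Thus $\sum_LL^{-7}2^{-\rho L}\Delta_L$ has finite mean, and $\Delta_L=O(L^72^{\rho L})$ a.s. The error up to time $2$ is an a.s. finite random variable. Adding the blocks $L=1,\dots,\ell$ gives
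$$
\sup_s\max_{k\le2^{\ell+1}}|R_X(s,k)-K_X(s,k)|=O(\ell^72^{\rho\ell})\quad\text{a.s.},
$$
which is (2.1). It remains to prove the proposition used in (4.5).

#### 4.1.3. The Gaussian approximation

Put $\xi_k=z_k\otimes e_k$ and $S_k=\xi_1+\dots+\xi_k$, with $S_0=0$.

**Proposition 4.1.** *For all $L\ge1$, we have $W(S_n,\mu_L\mid\mathcal F_0)\ll L^3m$.*

*Proof.* Let $q=\lceil n^{2/(4+3\delta)}\rceil$. Then $m\asymp q^{1+\delta/2}$ and $n\asymp q^{2+3\delta/2}$, so
$$
q^{-1-\delta}\asymp qm^{-2}\asymp m^{-1}q^{-\delta/2}\asymp N^{-1},\qquad q\ll m.\tag{4.8}
$$
On each dyadic level, the nonnegative functions $\phi_v-\phi_u$ add up to $1$, and so do the lengths. Hence $|z_i|_1\le2(r+1)$. Also $|e_k|_1=r+1$, and all coordinates are bounded by $1$. Therefore
$$
|z_i\otimes e_k|_2^2\le|z_i\otimes e_k|_1\le8L^2.\tag{4.9}
$$

We shall use the following bound repeatedly. Let $j\ge0$, and let $A$ be an $\mathcal F_{k-j}$-measurable matrix with $\|A\|\le c$, where $c$ is a constant. Conditioning on $\mathcal F_{k-j}$ and applying (4.1) and (4.9), we obtain, for $1\le i,k\le n$,
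$$
\big|\mathbb EA[z_{k-j}\otimes e_i,\xi_k]\big|\le3cL\,\mathbb E|\mathbb E_{k-j}\xi_k|_\infty\ll cL(j+1)^{-1-\delta}.\tag{4.10}
$$

Let $\zeta_1,\dots,\zeta_n$ be independent centered Gaussian vectors with covariance $(\Sigma(I,I'))_{I,I'\in\mathcal D}$, independent of $(X_i)$. Put $\eta_k=\zeta_k\otimes e_k$, so that $\eta_1+\dots+\eta_n$ has law $\mu_L$. By (4.9) and (4.1),
$$
\mathbb E|\eta_k|_2^2=\sum_{j\in\mathbb Z}\mathbb E\langle z_0\otimes e_k,z_j\otimes e_k\rangle\le16L^2\sum_{j\ge0}\mathbb E|\mathbb E_0z_j|_\infty\ll L^2 .
$$
Since $\eta_k$ is Gaussian, $\mathbb E|\eta_k|_2^4\le3(\mathbb E|\eta_k|_2^2)^2$, and so $\mathbb E|\eta_k|_2^3\ll L^3$.

Let $g$ be an $\mathcal F_0$-measurable random Lipschitz function with $g(0)=0$. Let $Z$ be a standard Gaussian vector of $\mathbb R^d$, independent of the $\eta_k$. Define $h_k(x)$ as the integral of $g(x+\cdot)$ with respect to the law of $\eta_{k+1}+\dots+\eta_n+mZ$. An average of translates of $g$ is Lipschitz, so Lemma A.2 applies to each $h_k$ with $a=m$.

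Both $|h_n-g|$ and $|h_0(0)-\int g\,d\mu_L|$ are at most $m\,\mathbb E|Z|_\infty\le m\sqrt{2\log(2d)}\ll Lm$. Moreover, $\mathbb Eh_{k-1}(S_{k-1})=\mathbb Eh_k(S_{k-1}+\eta_k)$. Telescoping gives
$$
\Big|\mathbb E\Big(g(S_n)-\int g\,d\mu_L\Big)\Big|\ll Lm+\sum_{k=1}^n|\tau_k|,\qquad
\tau_k=\mathbb E\big(h_k(S_k)-h_k(S_{k-1}+\eta_k)\big).\tag{4.11}
$$
For $k\le2q$, we only use $|\tau_k|\le\mathbb E|\xi_k-\eta_k|_\infty\ll L$. Now fix $k>2q$, and write
$$
h=h_k,\qquad H=D^2h(S_{k-2q}),\qquad\bar H=\mathbb EH .
$$
By Lemma A.2, $\|H\|$, $\|\bar H\|$ and $|H|_2$ are at most $1/m$. Below, $\sum'$ denotes a sum whose term $j=0$ is halved.

*Step 1: replacing all Hessians by $H$.* Apply Taylor's formula to $h(S_k)-h(S_{k-1})$, and telescope $Dh(S_{k-1})-Dh(S_{k-q})$. This gives the identity
$$
h(S_k)-h(S_{k-1})=Dh(S_{k-q})[\xi_k]+{\sum_{0\le j<q}}'H_j[\xi_{k-j},\xi_k],
$$
where
$$
H_0=2\int_0^1(1-t)D^2h(S_{k-1}+t\xi_k)\,dt,\qquad H_j=\int_0^1D^2h(S_{k-j-1}+t\xi_{k-j})\,dt\quad(j\ge1).
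$$
Since $h$ is Lipschitz, (4.1) gives $|\mathbb EDh(S_{k-q})[\xi_k]|\le\mathbb E|\mathbb E_{k-q}\xi_k|_\infty\ll q^{-1-\delta}$.

Each $H_j$ is $\mathcal F_{k-j}$-measurable. By (4.9), it is an average of Hessians at points within Euclidean distance $6qL$ of $S_{k-2q}$. Lemma A.2 therefore gives $\|H_j-H\|\ll Lqm^{-2}$. Apply (4.10) to $A=H_j-H$, sum over $j$, and use (4.8):
$$
\mathbb E\big(h(S_k)-h(S_{k-1})\big)={\sum_{0\le j<q}}'\mathbb EH[\xi_{k-j},\xi_k]+O(L^2/N).\tag{4.12}
$$

*Step 2: replacing $H$ by its mean.* For $0\le j<q$, let $c_j=\mathbb E(H-\bar H)[\xi_{k-j},\xi_k]$. A first bound comes from (4.10):
$$
|c_j|\ll Lm^{-1}(j+1)^{-1-\delta}.
$$
For a second bound, note that $H$ is $\mathcal F_{k-2q}$-measurable, so that
$$
c_j=\mathbb E\langle H,M\rangle,\qquad M=\mathbb E_{k-2q}(\xi_{k-j}\otimes\xi_k)-\mathbb E(\xi_{k-j}\otimes\xi_k).
$$
We have $|M|_1\le2(8L^2)^2$ by (4.9). Since $2q-j\ge q$, we also have $\mathbb E|M|_\infty\ll q^{-1-\delta}$ by (4.2). The Cauchy–Schwarz and Jensen inequalities give
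$$
|c_j|\le m^{-1}\mathbb E|M|_2\le m^{-1}\mathbb E\sqrt{|M|_1|M|_\infty}\ll L^2m^{-1}q^{-(1+\delta)/2}.
$$
Using the second bound for $j\le\sqrt q$ and the first for $j>\sqrt q$, we get
$$
\sum_{0\le j<q}|c_j|\ll L^2m^{-1}q^{-\delta/2}\ll L^2/N.\tag{4.13}
$$

*Step 3: the Gaussian increment.* The vector $\eta_k$ is centered and independent of $h$, $S_{k-1}$ and $H$. For $t\in[0,1]$, Lemma A.2 gives $\|D^2h(S_{k-1}+t\eta_k)-H\|\ll m^{-2}(qL+|\eta_k|_2)$. By Taylor's formula and the moment bounds on $\eta_k$,
$$
\mathbb E\big(h(S_{k-1}+\eta_k)-h(S_{k-1})\big)=\tfrac12\mathbb E\bar H[\eta_k,\eta_k]+O(L^3qm^{-2}).
$$
The definition of $\Sigma$, stationarity and the symmetry of $\bar H$ give
$$
\tfrac12\mathbb E\bar H[\eta_k,\eta_k]={\sum_{j\ge0}}'\mathbb E\bar H[z_{k-j}\otimes e_k,\xi_k].
$$
By (4.10), the terms with $j\ge q$ contribute $O(Lm^{-1}q^{-\delta})$. In view of (4.8),
$$
\mathbb E\big(h(S_{k-1}+\eta_k)-h(S_{k-1})\big)={\sum_{0\le j<q}}'\mathbb E\bar H[z_{k-j}\otimes e_k,\xi_k]+O(L^3/N).\tag{4.14}
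$$

*Step 4: summation.* Combining (4.12), (4.13) and (4.14), we find
$$
\tau_k=\sum_{1\le j<q}\mathbb E\bar H[z_{k-j}\otimes(e_{k-j}-e_k),\xi_k]+O(L^3/N).
$$
The sequence $e_1,\dots,e_n$ is constant on each of $N$ runs of $m$ consecutive indices. Hence the sum over $j$ vanishes for all but at most $qN$ values of $k$. For those values it is $O(L/m)$, by (4.10). Therefore
$$
\sum_{k=1}^n|\tau_k|\ll Lq+\frac{LqN}{m}+\frac{L^3n}{N}\ll L^3m,
$$
where we used $n/N=m$ and (4.8). Together with (4.11), this proves the proposition, and hence Theorem 2.1. ∎

### 4.2. Proof of Theorem 3.1

Under $\nu$, the sequence $(T^{n+k})_{k\ge1}$ has the law of $(X_{n+1-k})_{k\ge1}$. This follows by iterating the relation defining $Q$; see Hennion and Hervé (2001), Lemma XI.3. In particular $\Lambda_T=\Lambda_X$, with absolute convergence.

Define $Y_L$ as before, with $T^i$ in place of $X_i$, and let $\mathcal G_L=\sigma(T^i:i>2^{L+1})$. For $]a,b]\in\mathcal D$, we have $e_{n+1-k}(]a,b])=e_k(]1-b,1-a])$. Thus $(Y_L,(T^{2n+1+i})_{i\ge0})$ has the law of $(S_n,(X_{-i})_{i\ge0})$, up to the permutation of coordinates induced by reflecting the time intervals. This permutation preserves $|\cdot|_\infty$ and $\mu_L$. By Proposition 4.1,
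$$
W(Y_L,\mu_L\mid\mathcal G_L)=W(S_n,\mu_L\mid\mathcal F_0)\ll L^3m .
$$

Construct $V_L$ from $Y_L$, $\mu_L$, $\mathcal G_L$ and $U_L$, so that (4.5) holds. The vector $V_L$ is independent of $\mathcal G_L\vee\sigma(U_l:l>L)$, and every $V_l$ with $l>L$ is measurable for this $\sigma$-field. So the $V_L$ are again independent. The construction of $K$ and Section 4.1.2 now apply unchanged. Finally, $K_T(s,t)=K(\nu([0,s]),t)$ is continuous because $\nu$ has no atoms. ∎

## Appendix

### A.1. Properties of the functions $\phi_u$

**Lemma A.1.**

1. *The function $\phi_u$ is nondecreasing in $u$. If $u\le F(s)$ and $u<1$, then $\phi_u\le f_s$. If $u>F(s)$ or $u=1$, then $f_s\le\phi_u$. Moreover, $\phi_{F(s)}=f_s$ $P$-a.s.*
2. *Under the hypothesis of Theorem 2.1, the bounds (4.1) and (4.2) hold.*

*Proof.* The inequalities in item 1 are trivial for the indices $0$ and $1$. Let $0<u<v<1$. Either $x_u<x_v$, or $x_u=x_v$ and $\lambda_u<\lambda_v$. In both cases $\phi_u\le\phi_v$. Next, $u\le F(s)$ is equivalent to $x_u\le s$, which gives the two comparisons with $f_s$. The functions $\phi_{F(s)}$ and $f_s$ are thus ordered and have the same integral, so they agree $P$-a.s.

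For item 2, the case $j=0$ of (4.1) follows from $|z_0(I)|\le1$. By dominated convergence, the bounds $b_1$ and $b_2$ remain valid for indicators of open half lines. By linearity in each function, they remain valid for the convex combinations $\phi_u$. Hence the maxima in (4.1) and (4.2) are at most $2b_1(j)$ and $4b_2(i,j)$, respectively.

As $b_2$ is symmetric, only the case $i=j$ of (4.2) is not covered by Definition 2.1. For that case, the identity
$$
f_s^{(0)}f_{s'}^{(0)}=f_{\min(s,s')}-F(s')f_s-F(s)f_{s'}+F(s)F(s')
$$
gives $b_2(i,i)\le3b_1(i)$. ∎

### A.2. Derivatives of a smoothed Lipschitz function

**Lemma A.2.** *Let $g:\mathbb R^d\to\mathbb R$ be Lipschitz, let $Z$ be a standard Gaussian vector, and let $a>0$. Then $h(x)=\mathbb Eg(x+aZ)$ is smooth and Lipschitz, and for all $x,y$,*
$$
|D^2h(x)|_2\le\|D^2h(x)\|\le a^{-1},\qquad\|D^2h(x)-D^2h(y)\|\le2a^{-2}|x-y|_2 .
$$

*Proof.* The function $h$ is Lipschitz as an average of Lipschitz functions. Differentiating the Gaussian density shows that it is smooth, with
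$$
Dh(x)[v]=a^{-1}\mathbb E\big(g(x+aZ)\langle Z,v\rangle\big),
$$
$$
D^2h(x)[u,v]=a^{-2}\mathbb E\big(g(x+aZ)\,(\langle Z,u\rangle\langle Z,v\rangle-\langle u,v\rangle)\big).
$$
Replacing $x$ by $x+tw$ changes $g(x+aZ)$ by at most $|t|\,|w|_\infty$. Dividing by $t$ and letting $t\to0$, we get
$$
|D^2h(x)[v,w]|\le a^{-1}|v|_2|w|_\infty,\qquad|D^3h(x)[u,v,w]|\le2a^{-2}|u|_2|v|_2|w|_\infty .
$$
These give the two bounds on $\|\cdot\|$. Finally, let $\epsilon$ be a vector of independent symmetric signs. Every matrix $A$ satisfies $|A|_2^2=\mathbb E|A\epsilon|_2^2\le\|A\|^2$, which gives the remaining inequality. ∎

## References

Berkes, I., Hörmann, S. and Schauer, J. (2009). Asymptotic results for the empirical process of stationary sequences. *Stochastic Process. Appl.* **119** 1298–1324.

Berkes, I. and Philipp, W. (1977). An almost sure invariance principle for the empirical distribution function of mixing random variables. *Z. Wahrsch. Verw. Gebiete* **41** 115–137.

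Cattaneo, M. D., Masini, R. P. and Underwood, W. G. (2026). Higher-order Yurinskii coupling. arXiv:2611.41795.

Dedecker, J. (2010). An empirical central limit theorem for intermittent maps. *Probab. Theory Related Fields* **148** 177–195.

[DMR] Dedecker, J., Merlevède, F. and Rio, E. (2013). Strong approximation results for the empirical process of stationary sequences. *Ann. Probab.* **41** 3658–3696.

Dedecker, J., Merlevède, F. and Rio, E. (2014). Strong approximation of the empirical distribution function for absolutely regular sequences in $\mathbb R^d$. *Electron. J. Probab.* **19**, no. 9, 1–56.

Dedecker, J. and Prieur, C. (2009). Some unbounded functions of intermittent maps for which the central limit theorem holds. *ALEA Lat. Am. J. Probab. Math. Stat.* **5** 29–45.

Dedecker, J., Prieur, C. and Raynaud de Fitte, P. (2006). Parametrized Kantorovich–Rubinštein theorem and application to the coupling of random variables. In *Dependence in Probability and Statistics*, Lecture Notes in Statistics **187** 105–121. Springer. (The results used are Theorems 2.1 and 3.1 in arXiv:math/0410052.)

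Hennion, H. and Hervé, L. (2001). *Limit Theorems for Markov Chains and Stochastic Properties of Dynamical Systems by Quasi-Compactness*. Lecture Notes in Math. **1766**. Springer.

Kallenberg, O. (2002). *Foundations of Modern Probability*, 2nd ed. Springer.

Kiefer, J. (1972). Skorohod embedding of multivariate rv's, and the sample df. *Z. Wahrsch. Verw. Gebiete* **24** 1–35.

Komlós, J., Major, P. and Tusnády, G. (1975). An approximation of partial sums of independent RV's and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* **32** 111–131.

Merlevède, F. and Rio, E. (2012). Strong approximation of partial sums under dependence conditions with application to dynamical systems. *Stochastic Process. Appl.* **122** 386–417.

Revuz, D. and Yor, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer.

Rüschendorf, L. (1985). The Wasserstein distance and approximation theorems. *Z. Wahrsch. Verw. Gebiete* **70** 117–129.

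Yoshihara, K. (1979). Note on an almost sure invariance principle for some empirical processes. *Yokohama Math. J.* **27** 105–110.
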